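\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[NLS ground states on graphs with $\delta$ vertices]{Sharp existence thresholds for NLS ground states on arbitrary graphs with attractive $\delta$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation on a noncompact metric graph with attractive $\delta$ vertices. For a star with $N$ half-lines, Adami, Cacciapuoti, Finco and Noja proved that the action has a minimizer on the Nehari manifold when the strength $\alpha$ lies below an explicit threshold $\alpha_N^*$. We extend their theorem to every graph with finitely many edges, for all powers and all edge lengths. With one $\delta$ vertex, $N$ is replaced by $K=N+2b+n_1$, where $b$ is the first Betti number and $n_1$ counts the tips. Moreover, the interval of values of $1/|\alpha|$ for which a ground state exists is never shorter than on the star with $K$ edges. In the absence of tips the threshold is optimal on every tree, and on every graph with $K$ large. We also compute the infimum of the ground state level over all edge lengths by a minimal cut formula, which gives the optimal topological obstruction to existence. For subcritical powers we obtain stable sets of ground states for all masses below the critical mass of the star.
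\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation (NLS) on a metric graph models light in branched waveguides and condensates in ramified traps. A basic question is whether a defect at a junction binds a mode of least action. Two effects compete: an attractive interaction lowers the action, while branching spreads the wave and raises it. For a single junction the balance was computed in \cite{ACFN}, where the extension to graphs with nontrivial topology was proposed as an open problem. We address that problem here.

We first fix the model. Let $\GG$ be a connected metric graph with finitely many edges, $N\ge1$ of which are half-lines. Loops and multiple edges are allowed. The first Betti number is
\[
b=\#\{\text{bounded edges}\}-\#\{\text{vertices}\}+1,
\]
and a \emph{tip} is a vertex of degree one. Every vertex $u$ carries a strength $\alpha_u\le0$, and we assume that the strengths are not all zero. For a set $A$ of vertices we write $\alpha(A)=\sum_{u\in A}\alpha_u$.

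The energy space $\EE$ consists of the continuous functions on $\GG$ that are $H^1$ on each edge. We denote the $L^2$ norm and product by $\|\cdot\|$ and $(\cdot,\cdot)$. The Hamiltonian $H$ acts as $-d^2/dx^2$, with the condition that the outgoing derivatives of $\Psi$ at $u$ add up to $\alpha_u\Psi(u)$. For $\mu>0$ and $p=2\mu+2$, the equation
\begin{equation}\label{nls}
i\partial_t\Psi=H\Psi-|\Psi|^{2\mu}\Psi
\end{equation}
has energy and mass
\[
E[\Psi]=\frac12\|\Psi'\|^2+\frac12\sum_u\alpha_u|\Psi(u)|^2-\frac1p\|\Psi\|_p^p,
\qquad M[\Psi]=\frac12\|\Psi\|^2 .
\]
The action is $S_\omega=E+\omega M$, and the Nehari functional is $I_\omega[\Psi]=S_\omega'[\Psi]\Psi$. We call a frequency $\omega>0$ \emph{admissible} if $\omega>-\inf\sigma(H)$. For such $\omega$, a \emph{ground state} is a minimizer of $S_\omega$ on $\{\Psi\ne0:\ I_\omega[\Psi]=0\}$. The infimum in this problem equals
\begin{equation}\label{level}
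d(\omega)=\inf_{\Psi\ne0}\ \sup_{t\ge0}S_\omega[t\Psi].
\end{equation}
We use \eqref{level} as a definition for all real $\omega$, so that $d(\omega)=0$ when $\omega$ is not admissible.

For $n\ge1$ and $\alpha\le0$ put
\[
d_n(\omega,\alpha)=\frac n2(\mu+1)^{\frac1\mu}\omega^{\frac1\mu+\frac12}
\int_{\min\{1,\,|\alpha|/(n\sqrt\omega)\}}^1(1-t^2)^{\frac1\mu}\,dt,
\qquad d^0(\omega)=d_2(\omega,0).
\]
When positive, $d_n$ is the action of the symmetric state on the star with $n$ edges, and $d^0$ is the action of the soliton on the line. For $n\ge3$ define $\alpha_n^*=\alpha_n^*(\omega)<0$ by $d_n(\omega,\alpha_n^*)=d^0(\omega)$, and set $\alpha_1^*=\alpha_2^*=0$. Theorem 1 of \cite{ACFN} states that the star with $N$ edges has a ground state if $-N\sqrt\omega<\alpha<\alpha_N^*$.

Later work went in two directions. On the star, the problem at fixed mass was treated in \cite{ACFN2,ACFN3}; see \cite{ABR} for other vertex conditions. On general graphs, most results concern Kirchhoff vertices ($\alpha_u=0$). Adami, Serra and Tilli \cite{AST1,AST2} found a topological obstruction to existence, called assumption (H), and showed that in its absence the edge lengths matter. The corresponding theory for the action is in \cite{DDGS,DDGST}.

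For attractive interactions on general graphs, Cacciapuoti, Finco and Noja \cite{CFN} proved that energy minimizers exist when $\mu<2$ and the mass is small enough. The smallness comes from a bifurcation argument and is not explicit. Adami, Gallo and Spitzkopf \cite{AGS} obtained existence for small and for large mass with an attractive potential, together with examples of nonexistence in between. To our knowledge, no explicit threshold valid for arbitrary graphs and lengths was available.

Our main result compares any graph with a star. Let $A$ be a nonempty set of vertices at which $\alpha_u<0$, let $n_1(A)$ be the number of tips outside $A$, and put
\begin{equation}\label{K}
K(A)=N+2b+n_1(A)+2(|A|-1).
\end{equation}
Let $G_\omega(x,y)$ be the Green function of $-d^2/dx^2+\omega$ on $\GG$ with Kirchhoff conditions at all vertices. Define
\begin{equation}\label{eps}
\ve_A=\min\Big\{\sum_{u\in A}\frac{c_u^2}{|\alpha_u|}-\sum_{u,u'\in A}c_uc_{u'}G_\omega(u,u')\ :\ c_u\ge0,\ \sum_{u\in A}c_u=1\Big\}.
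\end{equation}
For $A=\{v\}$ this is just $1/|\alpha_v|-G_\omega(v,v)$.

\begin{theorem}[Existence of ground states on every graph]\label{t:ex}
Let $\mu>0$, let $\omega$ be admissible, and let $K=K(A)$. Then $\ve_A>0$. Define $\tilde\alpha<0$ by
\[
\frac1{|\tilde\alpha|}=\ve_A+\frac1{K\sqrt\omega}.
\]
Then $\tilde\alpha\le\alpha(A)$ and $d(\omega)\le d_K(\omega,\tilde\alpha)$. A ground state exists whenever $\tilde\alpha\le\alpha_K^*$. In particular it exists, whatever the edge lengths, if $\alpha(A)\le\alpha_K^*$.
\end{theorem}

On the star $K=N$ and $\tilde\alpha=\alpha$, so we recover the theorem of \cite{ACFN}, endpoint included. Suppose more generally that there is a single $\delta$ vertex $v$, of strength $\alpha$, and that $K\ge3$. Then $\omega$ is admissible exactly when $1/|\alpha|>G_\omega(v,v)$, and a ground state exists for
\begin{equation}\label{window}
0<\frac1{|\alpha|}-G_\omega(v,v)\le\frac1{|\alpha_K^*|}-\frac1{K\sqrt\omega}.
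\end{equation}
The right-hand side is the length of the existence interval on the star with $K$ edges. The metric of $\GG$ enters only through one value of a linear Green function.

The second result goes in the opposite direction. For a nonempty set $A$ of vertices, let $\partial A$ be the set of edges with exactly one endpoint in $A$. This includes the half-lines issuing from $A$.

\begin{theorem}[Minimal cut formula and nonexistence]\label{t:cut}
Fix $\mu>0$, $\omega>0$, the combinatorial graph and the strengths, and let the lengths of the bounded edges vary. Then
\begin{equation}\label{cut}
\inf_{\rm lengths}d(\omega)=\min\Big\{d^0(\omega),\ \min_{A\ne\emptyset}d_{|\partial A|}\big(\omega,\alpha(A)\big)\Big\}.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that every $A$ has $|\partial A|\ge2$, and either $\alpha(A)=0$ or $\alpha(A)>\alpha^*_{|\partial A|}$. Then there is no ground state, for any choice of lengths.
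\item[(ii)] Suppose that some $A$ has $|\partial A|=1$ or $\alpha(A)<\alpha^*_{|\partial A|}$, and that $\omega$ is admissible for some lengths. Then a ground state exists for some lengths.
\end{enumerate}
\end{theorem}

The requirement $|\partial A|\ge2$ for all $A$ is assumption (H). Thus (i) determines how much attraction that obstruction can withstand. With (H) and a single $\delta$ vertex $v$, it says that there is no ground state if $\alpha>\alpha_k^*$, where $k=\min_{A\ni v}|\partial A|$. By Menger's theorem, $k$ is the largest number of edge-disjoint paths from $v$ to infinity.

The third result concerns the sharpness of Theorem \ref{t:ex} on each individual graph.

\begin{theorem}[Optimality of the threshold]\label{t:opt}
Assume that there is a single $\delta$ vertex $v$, of strength $\alpha<0$, and no tip other than possibly $v$, so that $K=N+2b$. Then
\begin{equation}\label{sup}
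\sup_{\rm lengths}d(\omega)=\min\{d^0(\omega),d_K(\omega,\alpha)\}.
\end{equation}
If $\alpha>\alpha_K^*$, and either $b=0$ or $|\alpha|<(K-4)\sqrt\omega$, then there are lengths for which $\omega$ is admissible and no ground state exists.
\end{theorem}

Hence $\alpha_K^*$ cannot be improved on any tree without tips, nor on any graph without tips for which $|\alpha_K^*|\le(K-4)\sqrt\omega$. For each $\mu$ this inequality holds for all large $K$, and in the cubic case it holds for $K\ge11$ (Remark \ref{r:opt}).

Finally we consider stability. On general graphs, minimizers of the action can change stability near the critical power, already for Kirchhoff vertices \cite{ACT}. We therefore work at fixed mass.

\begin{theorem}[Stable ground states]\label{t:stab}
Let $0<\mu<2$, and let $A$ and $K$ be as in Theorem \ref{t:ex}. Consider the star with $K$ edges and strength $\alpha(A)$. Let $m^*\in(0,\infty]$ be the supremum of the masses for which the infimum of the energy on this star is smaller than the energy of the soliton of the same mass. Then for $0<m<m^*$, and for all edge lengths, the set of minimizers of $E$ on $\GG$ at mass $M=m$ is nonempty, consists of ground states, and is orbitally stable.
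\end{theorem}

For attractive $\delta$ vertices this replaces the smallness assumption of \cite{CFN} with an explicit bound. For example, if $\mu=1$ and $K\ge3$,
\begin{equation}\label{mstar}
m^*=|\alpha(A)|\,\frac{6+2\sqrt{3(K^2-1)}}{K^2-4}.
\end{equation}

Section \ref{s:set} rescales the problem and collects the compactness facts. In Section \ref{s:up} we prove Theorem \ref{t:ex}. The idea is to transplant from the star to $\GG$ the nonlinear term of the stationary equation, and then to solve a linear problem. The transplantation follows the level sets of the Green function and is studied in Appendix \ref{a:green}. Trial functions of this kind go back to the harmonic transplantation of Hersch \cite{Hersch}.

In Section \ref{s:low} we prove Theorem \ref{t:cut}. We count preimages, as in \cite{ACFN,AST1}, but in place of symmetrization we use the pointwise inequality familiar from the theory of phase transitions \cite{Modica}. Sections \ref{s:opt} and \ref{s:stab} contain the proofs of Theorems \ref{t:opt} and \ref{t:stab}. Appendix \ref{a:id} lists the soliton integrals that we need.

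Some questions remain open. We do not determine the best threshold valid for all lengths when there are tips, when there are several $\delta$ vertices, or when $b\ge1$ and $K$ is small. In the last case it can differ from $\alpha_K^*$ (Remark \ref{r:opt}). Also, Theorem \ref{t:stab} gives stability of a set, and it does not cover the critical power, which is included in \cite{ACFN} for the star.

\section{Setting of the variational problem}\label{s:set}

Write $\Psi(x)=[(\mu+1)\omega]^{1/(2\mu)}U(\sqrt\omega\,x)$. This multiplies all lengths by $\sqrt\omega$. We keep the name $\GG$ for the rescaled graph, and we put $a_u=|\alpha_u|/\sqrt\omega$ and $a(A)=\sum_{u\in A}a_u$. Define
\[
q[U]=\|U'\|^2+\|U\|^2,\qquad q_a[U]=q[U]-\sum_ua_u|U(u)|^2,\qquad J[U]=q_a[U]-\|U\|_p^p .
\]
We write $q(\cdot,\cdot)$ and $q_a(\cdot,\cdot)$ for the associated sesquilinear forms. Then $S_\omega[\Psi]=C_\omega J[U]$, with $C_\omega=\frac12(\mu+1)^{1/\mu}\omega^{1/\mu+1/2}$. Moreover
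\begin{equation}\label{ray}
\sup_{t\ge0}J[tU]=\mu\Big(\frac{R[U]_+}{\mu+1}\Big)^{1+\frac1\mu},\qquad R[U]=\frac{q_a[U]}{\|U\|_p^2}.
\end{equation}
Let $Q(a)=\inf_{U\neq0}R[U]$ and $\dd(a)=d(\omega)/C_\omega$. These two numbers are related as in \eqref{ray}.

The negative spectrum of $H$ is discrete. So $\omega$ is admissible if and only if $q_a$ is equivalent to $q$, and this holds if and only if $Q(a)>0$. In that case the ground states are, up to scalar factors, the minimizers of $R$.

For $0\le s\le1$, real $n\ge0$ and $\beta\ge0$, set
\begin{equation}\label{D}
h(s)=\int_0^s\sqrt{1-y^\mu}\,dy,\qquad
D(n,\beta)=\max_{0\le s\le1}\big(nh(s)-\beta s\big)=\int_0^1\big(n\sqrt{1-y^\mu}-\beta\big)_+dy .
\end{equation}
The function $h$ is concave, with $h(s)\le s$ and $h'(0)=1$. The function $D$ is continuous. Where it is positive, it is strictly increasing in $n$ and strictly decreasing in $\beta$. Computing the area in \eqref{D} by horizontal slices gives
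\begin{equation}\label{D2}
D(n,nT)=n\int_T^1(1-t^2)^{\frac1\mu}dt\qquad(0\le T\le1).
\end{equation}
Hence $d_n(\omega,\alpha)=C_\omega D(n,|\alpha|/\sqrt\omega)$.

Let $Q_0=\inf q[U]/\|U\|_p^2$, the infimum being taken over $H^1(\R)\setminus\{0\}$. It is attained by the soliton, and it corresponds through \eqref{ray} to the level $D_0=D(2,0)=2h(1)$.

\begin{lemma}\label{l:comp}
\begin{enumerate}
\item[(i)] $Q(a)\le Q_0$.
\item[(ii)] If $Q(a)>0$ and $R[U]\le Q_0$ for some $U\ne0$, then a ground state exists.
\item[(iii)] A ground state has no zeros. If $Q(\theta a)=Q_0$ for some $\theta>1$, then there is no ground state for the strengths $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compactly supported functions on $\R$ can be placed on a half-line of $\GG$. This gives (i).

(ii) If $Q(a)=Q_0$, then $U$ itself is a minimizer. Let $Q(a)<Q_0$, and take a minimizing sequence with $\|U_n\|_p=1$. Passing to a subsequence, $U_n\rightharpoonup U_\infty$ in $\EE$ and locally uniformly. The functions $Z_n=U_n-U_\infty$ tend to zero at the vertices. So, up to an error $o(1)$ in $\EE$, they are supported in compact subsets of the open edges, and their pieces can be placed disjointly on $\R$. Therefore $q_a[Z_n]\ge Q_0\|Z_n\|_p^2-o(1)$.

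Put $\vartheta=\|U_\infty\|_p^p$. Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\[
Q(a)=q_a[U_\infty]+\lim_nq_a[Z_n]\ge Q(a)\vartheta^{2/p}+Q_0(1-\vartheta)^{2/p}\ge Q(a)\vartheta+Q_0(1-\vartheta).
\]
Thus $\vartheta=1$, and $U_\infty$ is a minimizer.

(iii) If $U$ is a minimizer, so is $|U|$. Then $|U|$ solves the stationary equation with the $\delta$ conditions. At a zero of $|U|$ the outgoing derivatives are nonnegative and add up to zero, so they all vanish. Uniqueness for the ODE and connectedness would then give $U=0$. Hence $U$ has no zeros. Since $a\ne0$, testing with $U$ gives $Q(\theta a)<Q(a)\le Q_0$ for every $\theta>1$.
\end{proof}

\section{Variational Analysis: the upper bound}\label{s:up}

In this section $\omega$ is admissible and $K=K(A)$. Given weights $c_u\ge0$ on $A$ with $\sum c_u=1$, let $G\in\EE$ be the solution of
\begin{equation}\label{G}
q(G,\Xi)=\sum_{u\in A}c_u\Xi(u)\qquad\text{for all }\Xi\in\EE .
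\end{equation}
Put
\[
\ve(c)=\sum_{u\in A}\frac{c_u^2}{a_u}-q[G].
\]
Undoing the scaling shows that $\min_c\ve(c)=\sqrt\omega\,\ve_A$.

\begin{lemma}\label{l:split}
For real $W\in\EE$ and $\sigma\in\R$ one has $q_a[W+\sigma G]\le q[W]+\sigma^2\ve(c)$. Moreover
\[
0<\min_c\ve(c)\le\frac1{a(A)}-\frac1K .
\]
\end{lemma}

\begin{proof}
Let $\Xi=W+\sigma G$. For $u\in A$ we have $-a_u\Xi(u)^2\le\sigma^2c_u^2/a_u-2\sigma c_u\Xi(u)$. The vertices outside $A$ contribute nonpositive terms. By \eqref{G},
\[
q_a[\Xi]\le q[\Xi]-2\sigma q(G,\Xi)+\sigma^2\sum_{u\in A}\frac{c_u^2}{a_u}=q[W]+\sigma^2\ve(c).
\]
Taking $W=0$ and using $q_a[G]>0$, we get $\ve(c)>0$.

Next let $\chi=e^{-\dist(\cdot,A)}$. Then $q(G,\chi)=1$, and $q[\chi]\le K$ by Lemma \ref{l:count}. The Cauchy--Schwarz inequality gives $q[G]\ge1/K$. The choice $c_u=a_u/a(A)$ now yields the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
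Lemma \ref{l:split} shows that $\ve_A>0$ and $\tilde\alpha\le\alpha(A)$. Fix a minimizing $c$, write $\ve=\ve(c)$, and put
\[
T=\frac1{1+K\ve}\in(0,1).
\]
Then $|\tilde\alpha|/\sqrt\omega=KT$ and $1/\ve=KT/(1-T)$.

Let $\varphi_T$ be the soliton tail of Appendix \ref{a:id}, and set
\[
g(m)=(\mu+1)\,\varphi_T(m/K)^{p-1},\qquad P=K\int_0^\infty\varphi_T^p .
\]
The function $g$ is positive, decreasing and Lipschitz, and it decays exponentially. Let $f$ be its rearrangement along $G$, as defined in Appendix \ref{a:green}. Since $f$ and $g$ are equimeasurable,
\begin{equation}\label{fnorm}
\|f\|_{p'}^2=(\mu+1)^2P^{2/p'},\qquad p'=\frac p{p-1}.
\end{equation}

Let $U\in\EE$ solve $q_a(U,\cdot)=(f,\cdot)$. Then $U$ is real, and
\[
q_a[U]=(f,U)=\max_{\Xi\text{ real}}\big(2(f,\Xi)-q_a[\Xi]\big).
\]
Take $\Xi=W+\sigma G$, apply Lemma \ref{l:split}, and optimize over $W$ and $\sigma$. Proposition \ref{p:rearr} and the identities \eqref{B3} give
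\begin{align*}
(f,U)&\ge\sup_W\big(2(f,W)-q[W]\big)+\frac{(f,G)^2}\ve\\
&\ge\int_0^\infty(2g\hat g-\hat g^2)\,dm+\frac{KT}{1-T}\,\hat g(0)^2=(\mu+1)P .
\end{align*}
By H\"older's inequality, $\|U\|_p\ge(f,U)/\|f\|_{p'}$. Together with \eqref{fnorm}, this gives
\[
R[U]\le\frac{\|f\|_{p'}^2}{(f,U)}\le(\mu+1)P^{\frac\mu{\mu+1}} .
\]
By \eqref{ray} and \eqref{B2}, $\sup_tJ[tU]\le\mu P=D(K,KT)$. This is the bound $d(\omega)\le d_K(\omega,\tilde\alpha)$.

If $\tilde\alpha\le\alpha_K^*$, then $D(K,KT)\le D_0$. Hence $R[U]\le Q_0$, and Lemma \ref{l:comp}(ii) applies.
\end{proof}

\begin{remark}
Let $A$ contain all vertices with $\alpha_u<0$. Then $\ve_A>0$ is equivalent to the admissibility of $\omega$. Indeed, if $\omega$ is not admissible, there is a nonzero $U\ge0$ with $q_a[U]\le0$. Normalize it so that the numbers $c_u=a_uU(u)$ add up to one. Then
\[
q[G]\ge2q(G,U)-q[U]\ge\sum_ua_uU(u)^2=\sum_{u\in A}\frac{c_u^2}{a_u},
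\]
so $\ve(c)\le0$. Since $\ve_A$ is continuous in $\omega$, Theorem \ref{t:ex} covers a nonempty interval of frequencies on every graph.
\end{remark}

\section{Variational Analysis: the lower bound}\label{s:low}

If $|U|\le1$, then almost everywhere
\begin{equation}\label{cal}
|U'|^2+|U|^2-|U|^p\ge2|U'|\,|U|\sqrt{1-|U|^{2\mu}}\ge\big|\big(h(|U|^2)\big)'\big| .
\end{equation}
So the contribution of an edge to $J$ is at least the total variation of $h(|U|^2)$ on that edge. Different level sets of $U$ correspond to different cuts, and each cut is best tested with a different multiple of $U$. The next proof finds one multiple that serves for all of them.

\begin{proposition}\label{p:low}
For all edge lengths,
\[
\dd(a)\ge\lambda:=\min\Big\{D_0,\ \min_{A\ne\emptyset}D\big(|\partial A|,a(A)\big)\Big\}.
\]
\end{proposition}

\begin{proof}
We may assume $\lambda>0$. Let $\|U\|_\infty=1$ and $\rho=|U|^2$. We shall find $\tau\in(0,1]$ such that $J[\sqrt\tau\,U]\ge\lambda$.

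Let $0=s_0<s_1<\dots<s_l=1$ be the list formed by $0$, $1$ and the values of $\rho$ at the vertices. For $1\le i\le l$ put
\[
A_i=\{u:\rho(u)\ge s_i\},\qquad\beta_i=a(A_i).
\]
Then $\beta_1\ge\dots\ge\beta_l$, and $\sum_ua_u\rho(u)=\sum_i\beta_i(s_i-s_{i-1})$.

If $A_i\ne\emptyset$, then $\rho$ takes each value in $(s_{i-1},s_i)$ on every edge of $\partial A_i$, and we put $\nu_i=|\partial A_i|$. If $A_i=\emptyset$, then $\rho$ takes each such value at least twice on an edge where it reaches its maximum, and we put $\nu_i=2$. In both cases $D(\nu_i,\beta_i)\ge\lambda$.

Let $n_i\le\nu_i$ be the real number with $D(n_i,\beta_i)=\lambda$. By the monotonicity of $D$, we have $n_1\ge\dots\ge n_l$. The function
\[
\Phi_i(s)=n_ih(s)-\beta_is
\]
is concave on $[0,1]$ and attains its maximum $\lambda$ at some $z_i\in(0,1]$. From \eqref{cal} and the area formula, for $0<\tau\le1$,
\begin{equation}\label{layers}
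J[\sqrt\tau\,U]\ge\sum_{i=1}^l\big(\Phi_i(\tau s_i)-\Phi_i(\tau s_{i-1})\big).
\end{equation}

Choose $\tau=\min_iz_i/s_i$, and let $j$ be an index at which the minimum is attained. Then $\tau\le z_l\le1$, $\tau s_j=z_j$, and $\tau s_i\le z_i$ for all $i$. Since $\Phi_i$ increases on $[0,z_i]$, the terms of \eqref{layers} with $i>j$ are nonnegative. The remaining terms add up to
\[
\Phi_j(z_j)+\sum_{i<j}(\Phi_i-\Phi_{i+1})(\tau s_i).
\]
The function $\Phi_i-\Phi_{i+1}$ is concave, because $n_i\ge n_{i+1}$. It vanishes at $0$, and at $z_i$ it equals $\lambda-\Phi_{i+1}(z_i)\ge0$. So it is nonnegative on $[0,z_i]$. We conclude that $J[\sqrt\tau\,U]\ge\Phi_j(z_j)=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cut}]
Proposition \ref{p:low} gives the inequality $\ge$ in \eqref{cut}, and $\dd(a)\le D_0$ by Lemma \ref{l:comp}(i).

Fix $A$, put $n=|\partial A|$, and take a nonzero $\phi\in H^1(\R^+)$ with compact support. Make the edges of $\partial A$ longer than this support. Define $U$ to be $\phi$ on each edge of $\partial A$, parametrized from its endpoint in $A$. Let $U=\phi(0)$ on the edges with both endpoints in $A$, and $U=0$ elsewhere. As the edges with both endpoints in $A$ shrink,
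\[
R[U]\longrightarrow\frac{n\|\phi\|_{H^1}^2-a(A)|\phi(0)|^2}{\big(n\|\phi\|_p^p\big)^{2/p}} .
\]
Let $\phi$ approximate $\varphi_T$, where $0\le T<1$ and $T\le a(A)/n$. By \eqref{B2} and \eqref{ray}, the infimum of $\dd(a)$ over the lengths is at most $D(n,nT)$. Letting $T\to\min\{1,a(A)/n\}$ completes the proof of \eqref{cut}.

(i) There are finitely many sets $A$. So there is $\theta>1$ such that $D(|\partial A|,\theta a(A))\ge D_0$ for all of them. Proposition \ref{p:low} gives $Q(\theta a)=Q_0$, and Lemma \ref{l:comp}(iii) applies.

(ii) We first check that $Q(a)_+$ depends continuously on the lengths. The bound $|U(u)|^2\le\eta\|U'\|^2+C_\eta\|U\|_p^2$, valid for every $\eta>0$, shows that $Q(\theta a)$ is finite. Being concave in $\theta$, it is continuous in $\theta$. Multiplying the lengths by factors in $[\theta^{-1},\theta]$ changes $q[U]$ and $\|U\|_p^p$ by factors in the same range, and it leaves the vertex values unchanged. Continuity in the lengths follows.

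By \eqref{cut}, $Q(a)<Q_0$ for some lengths, and by assumption $Q(a)>0$ for some lengths. On the segment joining these two choices there is a point where $0<Q(a)<Q_0$. There Lemma \ref{l:comp}(ii) applies.
\end{proof}

\section{Optimality of the threshold}\label{s:opt}

Here $a=a_v$ is a single number. We denote by $Q_\star(a)$ the value of $Q(a)$ on the star with $K$ edges. By Theorem \ref{t:cut}, the corresponding level is $\min\{D_0,D(K,a)\}$.

Fix a spanning tree $\TT$ of the bounded part of $\GG$. The edges outside $\TT$ are the $N$ half-lines and $b$ bounded edges. Together they have $K=N+2b$ ends at vertices. Give $\TT$ total length at most $\ell$, where $8K^2\ell^2\le1$. Give the other bounded edges length $L$; if $b=0$ we put $L=\infty$.

\begin{lemma}\label{l:degen}
Let $\bar a=(1+2/L)a+4K^2\ell$. If $Q_\star(\bar a)>0$, then $Q(a)\ge Q_\star(\bar a)/(1+2/L)$.
\end{lemma}

\begin{proof}
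Given $U\in\EE$, we build a function $\bar U$ on the star. On each bounded edge $e$ outside $\TT$, choose a point $x_e$ at which $|U|$ is minimal. Then $|U(x_e)|^2\le\|U\|_{L^2(e)}^2/L$.

To each of the $K$ ends we associate one edge of the star. On it we first copy $U$ along the path in $\TT$ from $v$ to that end, stretched by the factor $2K$. We then continue without stretching, either along the half-line, or along $e$ up to $x_e$. In the second case we finish with the tail $U(x_e)e^{-x}$, which contributes $|U(x_e)|^2$ to $q$.

Each edge of $\TT$ lies on at most $K$ of these paths. It lies on at least one, because there are no tips other than $v$. Hence $\bar U(0)=U(v)$ and $\|\bar U\|_p\ge\|U\|_p$. The stretched parts contribute to $q[\bar U]$ at most
\[
\frac12\int_\TT|U'|^2+2K^2\int_\TT|U|^2\le\Big(\frac12+4K^2\ell^2\Big)\int_\TT|U'|^2+4K^2\ell\,|U(v)|^2 .
\]
Here we used $|U|^2\le2|U(v)|^2+2\ell\int_\TT|U'|^2$ on $\TT$. Therefore
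\[
q[\bar U]\le(1+2/L)\,q[U]+4K^2\ell\,|U(v)|^2,
\]
that is, $q_{\bar a}[\bar U]\le(1+2/L)\,q_a[U]$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Theorem \ref{t:ex} and Lemma \ref{l:comp}(i) give the inequality $\le$ in \eqref{sup}. The opposite inequality is trivial if $a\ge K$. If $a<K$, it follows from Lemma \ref{l:degen} by letting $\ell\to0$ and $L\to\infty$.

Now let $\alpha>\alpha_K^*$, and fix $a'$ with $a<a'<|\alpha_K^*|/\sqrt\omega$. If $b=0$, Lemma \ref{l:degen} gives $Q(a')=Q_0$ for small $\ell$. Then $\omega$ is admissible, and Lemma \ref{l:comp}(iii) excludes a ground state.

Let $b\ge1$ and $a<K-4$. Take $\ell=1/L$ and let $L\to\infty$. By Lemma \ref{l:degen}, $Q(a')\to Q_0$. Also $Q(a')\le Q(a)\le Q_0$, so $\omega$ is admissible for large $L$. Suppose that along a sequence $L\to\infty$ there are minimizers $U>0$ with $\|U\|_p=1$. Then
\[
(a'-a)\,U(v)^2\le Q(a)-Q(a')\to0 .
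\]
So $q[U]$ is bounded, and $\|U\|_\infty^{2\mu}\ge\|U\|^{-2}$ is bounded away from zero.

Put $V=U/\|U\|_\infty$, $r=V(v)>0$ and $\kappa=\int_\TT|V'|^2$. Then $r\to0$ and $\kappa$ is bounded. On $\TT$ we have $|V-r|\le\sqrt{\ell\kappa}$. Thus the values $\rho_1,\dots,\rho_K$ of $V^2$ at the $K$ ends satisfy
\begin{equation}\label{rhok}
|\rho_k-r^2|\le\sqrt\ell\,(r^2+2\kappa),\qquad\rho_k\to0 .
\end{equation}
Also, $V$ reaches its maximum $1$ on an edge $e_0$ outside $\TT$.

Let $C_e=\int_e(|V'|^2+V^2-V^p)$, and let $\Sigma_e$ be the sum of the $\rho_k$ over the ends of $e$. By \eqref{cal}, $C_{e_0}\ge D_0-\Sigma_{e_0}$. We claim that every other edge $e$ outside $\TT$ satisfies
\[
C_e\ge(1-o(1))\Sigma_e .
\]
For a half-line this follows from \eqref{cal} and $h'(0)=1$. For a bounded edge with $\max_eV^2\ge1/2$, \eqref{cal} gives $C_e\ge2h(1/2)-o(1)$, while $\Sigma_e\to0$. For a bounded edge with $\max_eV^2<1/2$, we have both
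\[
C_e\ge(1-o(1))\Sigma_e-2\min_eV^2\qquad\text{and}\qquad C_e\ge(1-2^{-\mu})L\min_eV^2 ,
\]
and the claim follows again.

The tree contributes at least $\kappa$, and $e_0$ has at most two ends. Summing and using \eqref{rhok}, we find for large $L$
\[
J[V]\ge D_0+(K-4-a-o(1))\,r^2+(1-o(1))\,\kappa>D_0 .
\]
This contradicts $J[V]\le\sup_tJ[tU]=\dd(a)\le D_0$.
\end{proof}

\begin{remark}\label{r:opt}
For $K>4$, the inequality $|\alpha_K^*|\le(K-4)\sqrt\omega$ means that
\[
\frac K2\int_{1-4/K}^1(1-t^2)^{\frac1\mu}dt\le\int_0^1(1-t^2)^{\frac1\mu}dt .
\]
The left-hand side is at most $2(8/K)^{1/\mu}$, so this holds for large $K$. For $\mu=1$ it reduces to $4/K\le(3-\sqrt5)/2$, that is, $K\ge11$.

Some restriction is necessary when $b\ge1$. Take a line with one loop attached at $v$, so that $K=4$. The soliton can be folded onto this graph with its peak at the midpoint of the loop \cite[Example 2.4]{AST1}. The folded function has $R<Q_0$ for every $a>0$. So a ground state exists for every $\alpha<0$ and every admissible $\omega$, although $\alpha_4^*<0$.
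\end{remark}

\section{Stability of Ground States}\label{s:stab}

We return to the original variables and assume $0<\mu<2$. Let $e(m)$ be the infimum of $E$ on $\GG$ at mass $M=m$. Let $e_\star(m)$ and $e^0(m)$ be the same quantity on the star of Theorem \ref{t:stab} and on the free line.

We use the identity of Dovetta, Serra and Tilli \cite{DST},
\begin{equation}\label{leg}
e(m)=\inf_{\omega\in\R}\big(d(\omega)-\omega m\big).
\end{equation}
Its proof in our setting is short. Every $\Psi\ne0$ has a multiple of mass $m$, so $e(m)+\omega m\le d(\omega)$ for all $\omega$. Conversely, if $M[\Psi]=m$, choose $\omega$ with $I_\omega[\Psi]=0$. Then $E[\Psi]+\omega m=\sup_tS_\omega[t\Psi]\ge d(\omega)$.

\begin{proof}[Proof of Theorem \ref{t:stab}]
By Theorems \ref{t:ex} and \ref{t:cut}, at each frequency $d(\omega)$ is at most the corresponding level on the star. Hence \eqref{leg} gives $e\le e_\star$.

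By scaling, whether $e_\star(m)<e^0(m)$ depends only on $m|\alpha(A)|^{1-2/\mu}$. Since $e_\star$ is nonincreasing in $|\alpha(A)|$, this inequality holds for all $m<m^*$. Moreover $m^*>0$, because $e_\star(m)\le-m\,\alpha(A)^2/K^2$ while $e^0(m)=o(m)$ as $m\to0$. Thus
\[
e(m)<e^0(m)\qquad\text{for }0<m<m^* .
\]

Let $\Psi_n$ be a minimizing sequence at such a mass. It is bounded in $\EE$ by the Gagliardo--Nirenberg inequality. Passing to a subsequence, let $\Psi$ be its weak limit, and write $M[\Psi]=\vartheta m$. As in Lemma \ref{l:comp}(ii), the remainders $\Psi_n-\Psi$ can be placed on the line up to $o(1)$. The Brezis--Lieb lemma then gives
\[
e(m)\ge E[\Psi]+e^0((1-\vartheta)m).
\]
Since $E[t\Psi]\le t^2E[\Psi]$ for $t\ge1$, we have $E[\Psi]\ge\vartheta e(m)$. For the same reason $e^0((1-\vartheta)m)\ge(1-\vartheta)e^0(m)$. As $e(m)<e^0(m)$, this forces $\vartheta=1$. So $\Psi_n\to\Psi$ in $L^2$ and in $L^p$. Convergence of the energies then gives convergence in $\EE$, and $\Psi$ is a minimizer.

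For $0<\mu<2$, equation \eqref{nls} is globally well posed in $\EE$ and conserves $E$ and $M$ \cite[Section 2]{CFN}. Orbital stability of the set of minimizers follows from the compactness just proved, by the argument of Cazenave and Lions \cite{CL}.

Finally, let $\Psi$ be a minimizer and choose $\omega$ with $I_\omega[\Psi]=0$. Then $0<S_\omega[\Psi]=e(m)+\omega m\le d(\omega)$. So $\omega$ is admissible and $\Psi$ is a ground state.
\end{proof}

\begin{remark}
Let $\mu=1$ and $\alpha=\alpha(A)$. For $\omega\ge\alpha^2/K^2$ one has
\[
d_K(\omega,\alpha)=\frac23K\omega^{3/2}-|\alpha|\omega+\frac{|\alpha|^3}{3K^2}.
\]
By \eqref{leg}, $e_\star(m)$ is the smaller of $-\big((m+|\alpha|)^3-|\alpha|^3\big)/(3K^2)$ and $e^0(m)=-m^3/12$. Equating the two gives \eqref{mstar}.
\end{remark}

\appendix

\section{Rearrangements along the Green function}\label{a:green}

We work on the rescaled graph, with $K=K(A)$ as in \eqref{K} and $G$ as in \eqref{G}. The topology enters only through the first lemma.

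\begin{lemma}\label{l:count}
Let $C\supset A$ be a compact subset of $\GG$, each of whose components meets $A$. Then $\chi=e^{-\dist(\cdot,C)}$ satisfies
\[
\int_{\GG\setminus C}\big(|\chi'|^2+\chi^2\big)\le K .
\]
\end{lemma}

\begin{proof}
The integral equals $2\int_0^\infty n(\varrho)e^{-2\varrho}d\varrho$, where $n(\varrho)$ is the number of points at distance $\varrho$ from $C$. It suffices to show that $n(\varrho)\le K$ whenever no vertex lies at distance $\varrho$.

Let $B=\{\dist(\cdot,C)<\varrho\}$, and let $V_B$ be the set of vertices in $B$. The set $B$ has $k\le|A|$ components, each containing a vertex. Choose a forest of $|V_B|-k$ edges contained in $B$ that connects the vertices within each component.

Every point at distance $\varrho$ is the first point at which one leaves $B$ along some edge, starting from a vertex of $V_B$. That edge is not in the forest, and different points correspond to different edge ends. Hence
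\[
n(\varrho)\le\sum_{u\in V_B}\deg u-2(|V_B|-k)=2k+\sum_{u\in V_B}(\deg u-2).
\]
The sum of $\deg u-2$ over all vertices is $N+2b-2$. Outside $V_B$, the only negative terms come from tips not in $A$, and each of them equals $-1$. So $n(\varrho)\le2|A|+N+2b-2+n_1(A)=K$.
\end{proof}

By the maximum principle $G>0$. On each edge $G''=G$, and the outgoing derivatives at a vertex $u$ add up to $-c_u$, where $c_u=0$ for $u\notin A$. Three facts follow: $\int_\GG G=1$; the level sets of $G$ are finite; and $G$ has no local maximum outside $A$.

Put $s_0=\max G$. The function $\gamma(t)=|\{G>t\}|$ is a continuous decreasing bijection from $(0,s_0]$ onto $[0,\infty)$. Let $s(m)$ be its inverse, and set
\[
F(m)=\int_m^\infty s=\int_{\{G<s(m)\}}G,\qquad F(0)=1 .
\]
The map $x\mapsto\gamma(G(x))$ carries the length measure of $\GG$ to Lebesgue measure on $\R^+$. Given $g$ on $\R^+$, we call $f=g\circ\gamma\circ G$ its \emph{rearrangement along $G$}. It is equimeasurable with $g$.

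\begin{lemma}\label{l:flux}
One has $F\le Ks$. Consequently $F(m+y)\le e^{-y/K}F(m)$ for all $m,y\ge0$.
\end{lemma}

\begin{proof}
Let $t=s(m)<s_0$, and put $C=\{G\ge t\}\cup A$ and $\Omega=\GG\setminus C$. Each component of $C$ meets $A$, because $G$ has no local maximum outside $A$.

Let $\chi_0$ minimize $\int_\Omega(|\chi'|^2+\chi^2)$ among the functions of $\EE$ equal to $1$ on $C$. In $\Omega$ it solves $\chi_0''=\chi_0$ with Kirchhoff conditions. Integration by parts shows that the minimum and $\int_\Omega\chi_0$ both equal the total flux of $\chi_0$ out of $C$. So $\int_\Omega\chi_0\le K$ by Lemma \ref{l:count}.

The function $G$ solves the same equation in $\Omega$, and $G\le t$ on $\partial\Omega$. By the maximum principle $G\le t\chi_0$ in $\Omega$. Hence $F(m)=\int_\Omega G\le Kt$. The last assertion follows from $F'=-s\le-F/K$.
\end{proof}

\begin{proposition}\label{p:rearr}
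Let $g\in L^2(\R^+)$ be nonnegative, nonincreasing and Lipschitz, and let $f$ be its rearrangement along $G$. Put
\[
\hat g(m)=\frac1K\int_0^\infty g(m+y)\,e^{-y/K}dy .
\]
Then
\[
(f,G)\ge\hat g(0),\qquad
\sup_{W\in\EE\ \mathrm{real}}\big(2(f,W)-q[W]\big)\ge\int_0^\infty(2g\hat g-\hat g^2)\,dm .
\]
\end{proposition}

\begin{proof}
All four quantities are continuous with respect to $g\in L^2$. Replacing $g$ by $(g-\eta)_+$ and letting $\eta\to0$, we may assume that $g$ has compact support.

Define the average
\[
\bar g(m)=\frac1{F(m)}\int_m^\infty gs=g(m)+\int_0^\infty g'(m+y)\frac{F(m+y)}{F(m)}\,dy .
\]
The last expression, with $e^{-y/K}$ in place of the ratio, equals $\hat g(m)$. Since $g'\le0$, Lemma \ref{l:flux} gives
\begin{equation}\label{order}
\hat g\le\bar g\le g .
\end{equation}
In particular $(f,G)=\bar g(0)\ge\hat g(0)$.

For the second inequality take $W=G\,\Theta(G)$, where
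\[
\Theta(t)=\frac{\bar g(0)}{s_0}+\int_t^{s_0}\frac{\bar g(\gamma(y))}{y^2}\,dy .
\]
The function $\Theta$ is $C^1$ and is constant near $0$, so $W\in\EE$. Put
\[
X=\frac{\bar g(0)^2}{s_0}+\int_0^{s_0}(\bar g^2F)(\gamma(t))\,\frac{dt}{t^2}.
\]
By Fubini's theorem,
\begin{equation}\label{fW}
(f,W)=\int_0^\infty g\,s\,\Theta(s)\,dm=X .
\end{equation}

We next bound $q[W]$. Integrating $G''=G$ over $\{G<t\}$ gives, for almost every $t$,
\[
\sum_{x:\,G(x)=t}|G'(x)|=F(\gamma(t))-\sum_{u:\,G(u)<t}c_u\le F(\gamma(t)).
\]
We use the coarea formula and the identity $((t\Theta)')^2=t^2(\Theta')^2+(t\Theta^2)'$ to obtain
\[
\|W'\|^2\le\int_0^{s_0}\big(t^2(\Theta')^2+(t\Theta^2)'\big)F(\gamma(t))\,dt .
\]
By Fubini's theorem again,
\[
\int_0^{s_0}(t\Theta^2)'F(\gamma(t))\,dt=\int_0^\infty s\,\big(s_0\Theta(s_0)^2-s\,\Theta(s)^2\big)\,dm=\frac{\bar g(0)^2}{s_0}-\|W\|^2 .
\]
Therefore $q[W]\le X$. With \eqref{fW}, this gives $2(f,W)-q[W]\ge X$.

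It remains to evaluate $X$. Let $\psi=2g\bar g-\bar g^2$. From $(\bar gF)'=-gs$ and $F'=-s$ we get $(\bar g^2F)'=-s\psi$. Hence
\[
X=\frac1{s_0}\int_0^\infty s\psi\,dm+\int_0^\infty s\psi\Big(\frac1s-\frac1{s_0}\Big)dm=\int_0^\infty\psi\,dm .
\]
Finally, \eqref{order} gives $\psi=g^2-(g-\bar g)^2\ge g^2-(g-\hat g)^2=2g\hat g-\hat g^2$.
\end{proof}

\section{Identities for soliton tails}\label{a:id}

For $0\le T<1$ let $\varphi_T(y)=\sech^{1/\mu}(\mu(y+\xi))$ on $\R^+$, where $\tanh(\mu\xi)=T$. With $r=\varphi_T(0)$, it satisfies
\begin{equation}\label{B1}
\varphi_T-\varphi_T''=(\mu+1)\varphi_T^{p-1},\qquad\varphi_T'(0)=-Tr .
\end{equation}
Multiplying \eqref{B1} by $\varphi_T$ gives the first identity below. The substitution $t=\tanh(\mu(y+\xi))$ and \eqref{D2} give the second:
\begin{equation}\label{B2}
\|\varphi_T\|_{H^1}^2-Tr^2=(\mu+1)\int_0^\infty\varphi_T^p,\qquad
\mu n\int_0^\infty\varphi_T^p=D(n,nT).
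\end{equation}

Let $w=\varphi_T+\varphi_T'$, and let $g$ and $P$ be as in Section \ref{s:up}. By \eqref{B1}, $g(Ky)=w(y)-w'(y)$, and hence $\hat g(Ky)=w(y)$. So $2g\hat g-\hat g^2$, evaluated at $Ky$, equals $w^2-(w^2)'$. Using $w(0)=(1-T)r$, $\int_0^\infty w^2=\|\varphi_T\|_{H^1}^2-r^2$ and \eqref{B2}, we obtain
\begin{equation}\label{B3}
\hat g(0)=(1-T)r,\qquad\int_0^\infty(2g\hat g-\hat g^2)\,dm=(\mu+1)P-KT(1-T)r^2 .
\end{equation}

\end{document}
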